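# Optimal Hamilton covers and packings of random digraphs at every density

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a digraph $D$, let $\delta(D)$ and $\Delta(D)$ be the minimum and maximum of all its in- and out-degrees. A *Hamilton cover* is a family of directed Hamilton cycles of $D$ that together contain every arc. It has at least $\Delta(D)$ members, and is *tight* if it has exactly that many. Dually, $D$ has at most $\delta(D)$ arc-disjoint Hamilton cycles. We determine when these bounds are attained with high probability (whp) in the random digraph $D(n,p)$.

**Previous results on covering.** Ferber, Kronenberg and Long [4] found covers of size $(1+o(1))np$ for $p\gg\log^2n/n$. Draganić, Glock, Munhá Correia and Sudakov [2] asked whether this range can be improved and whether optimal covers exist. Ferber, Sales and Shurman [7] obtained tight covers for $\log^{20}n/n\le p\le1/2$.

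**Previous results on packing.** Frieze [8] found $\delta(D)$ arc-disjoint Hamilton cycles for $np=\log n+O(\log\log n)$. An asymptotic result for $p\gg\log^4n/n$ is in [4]. Ferber and Mond [6] proved the exact result for $p\ge\log^{15}n/n$.

We close the remaining gaps in both problems.

**Theorem 1.** *For every $p=p(n)$, whp $D\sim D(n,p)$ satisfies the following: if $\delta(D)\ge2$ and $D$ is not the complete digraph minus one arc, then $D$ has a tight Hamilton cover. In particular, a tight cover exists whp if*
$$\frac{\log n+\log\log n+\omega(1)}n\le p\le1-\frac{\omega(1)}{n^2}.$$

**Theorem 2.** *In the random digraph process $(D_m)$, let $\tau_2$ be the first $m$ with $\delta(D_m)\ge2$. Whp $D_{\tau_2}$ has a tight Hamilton cover, and no $D_m$ with $1\le m<\tau_2$ has a Hamilton cover of any size.*

**Theorem 3.** *For every $p=p(n)$, whp $D\sim D(n,p)$ has $\delta(D)$ arc-disjoint Hamilton cycles.*

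We prove Theorem 3 for $p\le\log^{15}n/n$; the remaining range is the theorem of [6].

Both ends of the range in Theorem 1 are sharp. Theorem 2 gives the lower end. It also shows that, unlike in random graphs, covers appear strictly after Hamiltonicity, which arrives with $\delta\ge1$ [8]. For the upper end, if $1-p=\Theta(n^{-2})$, then with probability bounded away from zero exactly one arc $xy$ is missing. A cover by $n-1$ cycles would then repeat exactly one arc, which would need to have tail $x$ and head $y$.

**Method.** The main idea comes from the solution of the undirected covering problem by Draganić and Krivelevich [3], which builds on [2]. Vertices of extreme degree are few and far apart, so they can be treated locally. The slack at all other vertices then pays for reservoirs, and for spare forests that absorb leftover edges.

We carry this out with one exact list edge-colouring, which works for all $p=o(1)$ simultaneously. Unwanted cycles are controlled by a random bijection, a device from [5, 6], together with a new tail bound (Lemma 7(c)). For packing, the same slack pays for sprinkled arcs. As in [6], we use these for Frieze's double rotations [8].

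## 2. Tools

Logarithms are natural, $\log^{[i]}$ is the $i$-fold logarithm, and $n$ is large. We use Chernoff's bounds, including
$$\Pr(\xi\ge u)\le(e\,\mathbb E\xi/u)^u\tag{1}$$
for a sum $\xi$ of independent indicators.

### Quoted results

**Theorem A** (Borodin, Kostochka and Woodall [1]). *If each edge $uv$ of a bipartite multigraph has a list of at least $\max\{\deg u,\deg v\}$ colours, then the edges can be properly coloured from their lists.*

**Theorem B** (Montgomery [11, Theorem 2.2], with $\varepsilon=1/4$). *Let $\nu$ be sufficiently large, $\kappa\ge10^{-5}$ and $m=\nu\log^{[3]}\nu/(\kappa\log\nu)$. A $\nu$-vertex digraph is Hamiltonian if the following hold both for out-neighbours and for in-neighbours.*

- *(B1) Every vertex has between $\kappa\log\nu$ and $10^6\kappa\log\nu$ neighbours.*
- *(B2) If $A,A'$ are disjoint, $|A|\le2m$, and each vertex of $A$ has at least $\kappa\log^{[2]}\nu/\log^{[4]}\nu$ neighbours in $A'$, then $|A'|\ge10|A|$.*
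- *(B3) If $A,A'$ are disjoint, $|A|\le2m$, and each vertex of $A$ has at least $\kappa(\log\nu)^{2/3}$ neighbours in $A'$, then $|A'|\ge(\log\nu)^{1/3}|A|$.*
- *(B4) Every set of $m$ vertices has at least $3\nu/4$ external neighbours.*

An $n$-vertex digraph is a *robust $(\mu,\tau)$-outexpander* if, for every set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\mu n$ vertices have at least $\mu n$ in-neighbours in $S$.

**Theorem C** (Kühn, Osthus and Treglown [10]; Kühn and Osthus [9]). *Let $1/n\ll\mu\le\tau\ll\alpha$. Every $n$-vertex robust $(\mu,\tau)$-outexpander with $\delta\ge\alpha n$ is Hamiltonian. If it is also regular, it decomposes into Hamilton cycles.*

### The bipartite model

Let $X=[n]$ and let $Y$ be a disjoint $n$-set. Let $B(n,p)$ be the binomial random bipartite graph on $X\cup Y$, and let $\pi:Y\to X$ be an independent uniform bijection. We identify an edge $xy$ with the arc $x\to\pi(y)$, which may be a loop. Write $D(B)$ for the digraph formed by the non-loop edges of $B$. If $B\sim B(n,p)$, then $D(B)\sim D(n,p)$.

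A matching becomes a union of disjoint directed paths and cycles, where loops count as cycles. It is *acyclic* if there are no cycles. A cycle *passes through* $v\in X\cup Y$ if it uses the matching edge at $v$.

A fixed perfect matching $M$ becomes a uniform permutation, which has the following properties.

- **(F1)** The length of the cycle through a given vertex is uniform on $[n]$. The expected number of $\ell$-cycles is $1/\ell$.
- **(F2)** There are more than $4\log n$ cycles with probability $o(1/n)$, since $\mathbb E\,2^{\#\text{cycles}}=n+1$.
- **(F3)** For an integer $\lambda\ge1$, all cycles have length at most $n/\lambda$ with probability at most $1/\lambda!$. To see this, expose $\lambda$ cycles in turn and use (F1).
- **(F4)** Let $v\in X$. Suppose at most $n/4$ values of $\pi$ have been revealed, not including $\pi(M(v))$. For $\ell\le n/4$, the cycle through $v$ has length at most $\ell$ with conditional probability at most $2\ell/n$.

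For (F4), note that $v$ is the last vertex of a maximal, possibly trivial, path of known arcs. The walk from $v$ can return only if a newly revealed value is the first vertex of that path. Each of the first $\ell$ new values is uniform among at least $n/2$ possibilities.

To bound the cycles of a non-perfect matching, we first extend it to a perfect matching of the complete bipartite graph, independently of $\pi$.

### Degrees

**Lemma 4.** *Let $p=o(1)$, $d=np\ge(1-o(1))\log n$ and $s=\sqrt{d\log n}$. Let $B\sim B(n,p)$ and $\xi\sim\mathrm{Bin}(n,p)$.*

*(a) Whp all degrees of $B$ lie in $[d-2s,d+2s]$.*

*(b) There is $k_0\ge d$ such that whp $\Delta(B)\ge k_0$, and $\Pr(\xi\ge k_0-s/20)\le n^{-0.89}$.*

*(c) If $d\le(\log n)^{O(1)}$, there is $\delta_0$ such that whp $\delta(B)\le\delta_0$, and $\Pr(\xi\le\delta_0+s/1000)\le n^{-0.9}$.*

*Proof.* Chernoff's bounds give $\Pr(|\xi-d|\ge2s)\le n^{-1.1}$, which proves (a). Write $f(u)=\Pr(\xi=u)$, so that
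$$\frac{f(u)}{f(u-1)}=\frac{(n-u+1)p}{u(1-p)}.$$

(b) Take the largest integer $k_0$ with $\Pr(\xi\ge k_0)\ge\log n/n$. Then $d\le k_0\le d+2s$. The degrees in $X$ are independent, so whp $\Delta(B)\ge k_0$. Put $j=\lfloor s/20\rfloor+1$. For $u\le k_0+j$ we have $f(u-1)/f(u)\le1+2.1s/d$. Shifting by $j$ gives
$$\Pr(k_0-j<\xi\le k_0)\le(1+2.1s/d)^j\Pr(\xi>k_0)\le n^{-0.895+o(1)}.$$

(c) Take the least integer $\delta_0$ with $\Pr(\xi\le\delta_0)\ge\log n/n$. Then $\delta_0\ge d-2s$, and whp $\delta(B)\le\delta_0$. With $i=\max\{\delta_0-1,0\}$ we have $\Pr(\xi\le i)\le n^{-1+o(1)}$. Let $1\le h\le j:=\lfloor s/1000\rfloor+1$.

If $d\ge16\log n$, then $f(i+h)/f(i)\le(1+5s/d)^j\le n^{0.01}$. Otherwise $d\le4s\le16\log n$, and
$$f(i+h)/f(i)\le(1.1d)^h/h!\le(3d/j)^j\le12000^j\le n^{0.04}.$$
Now sum over the $n^{o(1)}$ values of $h$. ∎

We also use the following first-moment bound. Consider $h$ properties of a vertex, each determined by the pairs at that vertex. Suppose they have probabilities at most $\theta_1,\dots,\theta_h$, even after conditioning on $O(1)$ pairs. Fix a tree with $r$ edges and $h$ marked vertices. The expected number of its copies in $B(n,p)$ whose marked vertices have the respective properties is
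$$O\big(n(np)^r\theta_1\cdots\theta_h\big).\tag{2}$$
Indeed, the properties become independent once we condition on all pairs inside the copy. In our applications this conditioning only shifts degree thresholds by $O(1)$.

## 3. Covering when $p=o(1)$

Give the pairs in $X\times Y$ independent uniform labels in $[0,1]$, and let $B_q$ consist of the pairs with label at most $q$. Let $p=o(1)$, $d=np\ge\log n$ and $s=\sqrt{d\log n}$. Let $p^+=p$; when $d=\log n$ we also allow $p^+=p+2\log\log n/n$. Put $B^-=B_p$ and $B^+=B_{p^+}$.

**Proposition 5.** *Let $B$ be a graph determined by the labels. Whp, if $B^-\subseteq B\subseteq B^+$ and $\delta(B)\ge2$, then $D(B)$ has a tight Hamilton cover.*

### 3.1 Reservoirs and exceptional vertices

Put $t=\lceil400d/s\rceil$ and $N=n/t$. Then $s/401\le Np\le s/400$ and $N\gg\sqrt n$. Fix partitions of $X$ and $Y$ into $2t$ cells each, with sizes as equal as possible. Pair each cell of $X$ with a cell of $Y$ of the same size, and call the resulting unions $R_1',R_1'',\dots,R_t',R_t''$. The $j$th *reservoir* is $R_j=R_j'\cup R_j''$.

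With $k_0$ as in Lemma 4, define:

- $H$: the vertices of $B^+$-degree greater than $k_0-s/22$;
- $L$: the vertices with fewer than $s/1600$ neighbours in $B^-$ in some cell of the opposite side;
- $T\subseteq L$: the vertices of $B^-$-degree at most $\sqrt{\log n}$.

Put $Z=H\cup L$. We claim that whp the following hold.

**(P1)** $k_0\le\Delta(B^-)\le\Delta(B^+)\le3.1d$. Every vertex has at most $s$ neighbours in $B^+$ in each reservoir.

**(P2)** $|H|\le n^{0.12}$ and $|L|\le n^{0.9999}$. Also $L=\emptyset$ unless $d=O(\log n)$.

**(P3)** Every ball of radius 2 in $B^+$ contains at most $z$ vertices of $Z$. Here $z=o(s)$, and $z=O(1)$ if $d\le n^{0.4}$.

**(P4)** If $T\ne\emptyset$, then $d\le1.01\log n$ and $k_0\ge2.7\log n$. In $B^+$, every neighbour of $T$ lies outside $Z$, has degree at most $1.1\log n$, and has only one neighbour in $T$.

**(P5)** Any two sets of size $m_0=\lceil3\log d/p\rceil=o(N)$ on opposite sides are joined by an edge of $B^-$.

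**(P6)** Any $A,A'\subseteq R_j$ on opposite sides with $|A|\ge\log^{[4]}n/p$ and $|A'|\ge N/10$ are joined by an edge of $B^-$.

**(P7)** Let $a_1=20\log^{[3]}n/p$, and let $(a_0,r,\lambda)$ be one of
$$\Big(\frac N{10^4},\frac s{2000},2\Big),\quad\Big(a_1,\frac{s\log^{[2]}n}{10^4\log n\,\log^{[4]}n},10\Big),\quad\Big(a_1,\frac s{10^4(\log n)^{1/3}},(\log n)^{1/3}\Big).$$
If $A,A'$ are on opposite sides, $1\le|A|\le a_0$ and $e_{B^+}(A,A')\ge r|A|$, then $|A'|>\lambda|A|$.

*Proof.* (P1) follows from Lemma 4 and (1).

By (1), a vertex has $s/250$ edges in $B^+\setminus B^-$ with probability $n^{-\omega(1)}$. Hence $\Pr(v\in H)\le2n^{-0.89}$. Chernoff's bound gives $\Pr(v\in L)\le2te^{-s/7000}\le e^{-s/8000}$. Both estimates survive conditioning on $O(1)$ pairs. Markov's inequality now gives (P2).

If $d>n^{0.4}$, then (P3) holds with $z=n^{0.12}$. Otherwise $\theta=2n^{-0.89}+e^{-s/8000}$ satisfies $d^2\theta\le n^{-\Omega(1)}$. Any $h$ vertices in a ball of radius 2 lie in a tree with at most $2h$ edges. So (2), with $h$ a large constant, gives (P3).

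For (P4) we may assume $d=O(\log n)$. Then $\Pr(v\in T)\le e^{-d}n^{o(1)}\le n^{-1+o(1)}$, so whp $T=\emptyset$ if $d>1.01\log n$. For smaller $d$, Stirling's formula and $2.7\log2.7-1.7<0.99$ give $\Pr(\xi\ge2.7\log n)\ge n^{-0.99}$. Thus $k_0\ge2.7\log n$. Moreover, a vertex lies in $L$ or has $B^+$-degree above $1.1\log n$ with probability $n^{-\Omega(1)}$. Apply (2) to paths with one and two edges.

The failure probabilities of (P5) and (P6) are at most $\binom n{m_0}^2e^{-pm_0^2}\le d^{-m_0}$ and $O(t4^N)e^{-N\log^{[4]}n/10}$, respectively.

By (1), the failure probability of (P7) for a given triple is at most
$$2\sum_{1\le a\le a_0}\Big[(en/a)^{1+\lambda}(6\lambda ap/r)^r\Big]^a.$$
Since $r\ge1+\lambda$, the bracket increases with $a$. Its logarithm is therefore at most
$$(1+\lambda)\log d-r\log\frac r{6\lambda a_0p}.$$
Put $\sigma=s/\log n\ge1$, so that $\log d=O(\sigma\log^{[2]}n)$. In the three cases, the subtracted term is respectively
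$$\Omega(\sigma\log n),\qquad\Omega\big(\sigma\log^{[2]}n\,\log^{[3]}n/\log^{[4]}n\big),\qquad\Omega\big(\sigma(\log n)^{2/3}\big).$$
Each time it dominates the first term. So the bracket is uniformly $o(1)$, and so is the sum. ∎

Fix labels satisfying (P1)–(P7), with $B$ satisfying the hypotheses of Proposition 5. Put $k=\Delta(B)$. From now on, neighbours are taken in $B$.

### 3.2 Extending a matching

Call a vertex *free* if the current matching does not cover it.

**Lemma 6.** *Let $\pi$ be any bijection and let $F\subseteq B$ be an acyclic matching covering $o(N)$ vertices of $R_j$. Suppose every free vertex has at least $s/1800$ free neighbours in each of $R_j'$ and $R_j''$. Then $F$ lies in a Hamilton cycle of $D(B)$.*

*Proof.* For every free vertex of an acyclic matching, exactly one free vertex on the other side would close a cycle with it.

Add edges of $B$ with both ends outside $R_j$ for as long as $F$ remains an acyclic matching. By (P5), we can continue while each side has $2m_0$ free vertices outside $R_j$. The numbers of such vertices on the two sides differ by $o(N)$. So when we stop, the set $U$ of free vertices outside $R_j$ has size $o(N)$.

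By the first case of (P7), each subset $A$ of $U\cap X$ or $U\cap Y$ has at least $2|A|$ free neighbours in $R_j''$. Hall's theorem assigns two such neighbours to each $u\in U$, all distinct. Match the vertices of $U$ in turn, each to an assigned neighbour that does not close a cycle.

All free vertices now lie in $R_j$, with $\nu=(1-o(1))N$ on each side. No new vertex of $R_j'$ has been covered. The matching partitions $[n]$ into $\nu$ directed paths. Form a digraph on these paths, with an arc $P\to P'$ for $P\ne P'$ whenever $D(B)$ has an arc from the end of $P$ to the start of $P'$. Its arcs correspond to the edges of $B$ between free vertices, with at most one edge omitted at each vertex.

Apply Theorem B with $\kappa=s/(2000\log\nu)\ge10^{-5}$. Here $\sqrt n\le\nu\le n$, $m=o(\nu)$ and $\log^{[4]}n/p\le m\le a_1/2$. All degrees lie between $s/1800-1$ and $s$, which gives (B1). The last two cases of (P7) give (B2) and (B3). By (P6), every $m$-set has at least $\nu-N/10-m\ge3\nu/4$ external neighbours, which gives (B4). The resulting Hamilton cycle joins the paths as required. ∎

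### 3.3 Colouring before $\pi$ is revealed

For each $v\in L$, add parallel copies of its edges to vertices outside $Z$, as evenly as possible, until $v$ has degree $k$. Call the resulting multigraph $B^*$.

If $L\ne\emptyset$, then $k=O(s)$ and $z=O(1)$. So edges at $L\setminus T$ have multiplicity $O(k/\sqrt{\log n})=o(s)$. Edges at $T$ have multiplicity at most $\lceil k/2\rceil$, by (P4) and $\delta(B)\ge2$.

It follows that every vertex outside $Z$ has $B^*$-degree at most $k-s/23$. If it has no neighbour in $T$, its degree is at most $k-s/22+o(s)$. Otherwise, (P4) bounds its degree by
$$1.1\log n+\lceil k/2\rceil+o(s)\le k-s/23.$$
Vertices of $Z$ have degree at most $k$.

Split $[k]$ into nearly equal classes $K_1,\dots,K_t$. Then $|K_j|\ge s/402$ and $5|K_j|\le s/23$. Call the colours in $K_1\cup K_2\cup K_3$ *spare*. Give each edge meeting $Z$ the list $[k]$. Give any other edge, with ends in $R_a$ and $R_b$, the list
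$$[k]\setminus(K_1\cup K_2\cup K_3\cup K_a\cup K_b).$$
Theorem A, applied to $B^*$, gives matchings $M_1,\dots,M_k$ covering $E(B)$ such that:

- **(M1)** each $M_i$ covers $L$;
- **(M2)** if $i\in K_j$, then every edge of $M_i$ meeting $R_j$ also meets $Z$;
- **(M3)** if $i$ is spare, then every edge of $M_i$ meets $Z$.

### 3.4 Breaking the cycles

Let $W$ consist of $Z$ and all neighbours of $L$. Every edge at a vertex outside $W$ has exactly one colour. By (P2), one of the following holds:
$$L=\emptyset\text{ and }|W|\le n^{0.12},\qquad\text{or}\qquad k=O(\log n)\text{ and }|W|\le n^{1-\Omega(1)}.\tag{3}$$
Let $\eta>0$ be a small absolute constant, chosen below, and put $b=\eta s$. Now reveal $\pi$.

**Lemma 7.** *Whp $\Delta(D(B))=k$ and the following hold.*

*(a) No cycle of length at most 2 in any $M_i$ has an edge with both ends in $W$.*

*(b) Every $\ell$-cycle in every $M_i$ has at most $\max\{1,\ell/3\}$ edges meeting $W$.*

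*(c) For each $v\notin W$, at most $b$ of the $M_i$ have a cycle of length at most $k/b$ through $v$.*

*Proof.* A fixed vertex of degree $k$ is on a loop with probability $k/n=o(1)$. So whp $\Delta(D(B))=k$.

(a) Count the pairs $(i,e)$ with $e\in M_i$ and $e\subseteq W$. In the two cases of (3) there are at most $|W|^2$ and $k|W|$ of them, hence $o(n)$. By (F1), each violates (a) with probability at most $2/n$.

(b) Put $\rho=|W|/n$. By (F1) and symmetry, the expected number of violating cycles is at most
$$k\sum_{\ell\ge2}2^\ell\rho^{\max\{2,\ell/3\}}=O(k\rho^2),$$
which is $o(1)$ by (3).

(c) By symmetry take $v\in X\setminus W$. The partners $M_i(v)$, over the colours $i$ present at $v$, are distinct. Put $\ell=k/b$ and $h=\lfloor b/(2\ell)\rfloor=\Theta(\log n)$.

Run the following experiment for $h$ rounds, starting with $\pi$ hidden. Choose $i\in[k]$ uniformly. The round fails if $M_i$ misses $v$, or if $\pi(M_i(v))$ is already revealed. Otherwise follow $M_i$ from $v$ for at most $\ell$ steps, revealing $\pi$ as needed. The round succeeds if we return to $v$.

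At most $h\ell\le b/2$ values are ever revealed. By (F4), all rounds succeed with probability at most $(2\ell/n)^h$. On the other hand, fix any $\pi$ violating (c) at $v$. In each round at least $b/2$ colours lead to success, so all rounds succeed with probability at least $(b/2k)^h$. Therefore
$$\Pr(\text{(c) fails at }v)\le\Big(\frac{4k\ell}{bn}\Big)^h=\Big(O\Big(\frac p{\log n}\Big)\Big)^h=n^{-\omega(1)}.$$
A union bound over $v$ finishes the proof. ∎

Fix such a $\pi$. Call an edge $xy$ *removable* if $x,y\notin W$ and at least one of $\pi^{-1}(x),\pi(y)$ lies outside $W$.

Every cycle of length $\ell\ge2$ in an $M_i$ has at least $\ell/3$ removable edges. For $\ell\ge3$ this follows from (b), since a non-removable edge either meets $W$ or is preceded by an edge that does. For $\ell=2$, one edge avoids $W$ by (b), and it is removable by (a).

Delete all loops from the $M_i$. From each longer cycle, independently delete a uniformly random removable edge. Let $Q$ be the graph of deleted non-loop edges. Property (M1) survives, because edges at $L$ have both ends in $W$ and so are neither loops nor removable.

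By (c), each degree in $Q$ is a sum of independent indicators with mean at most $b+3k/(k/b)=4\eta s$. By (1), it exceeds $s/10^4$ with probability at most $(4e\cdot10^4\eta)^{s/10^4}$. This is at most $n^{-2}$ if $\eta$ is small enough. We can therefore fix the deletions so that $\Delta(Q)\le s/10^4$.

### 3.5 Absorbing the deleted edges

Take the edges $xy\in Q$ in turn. Choose $j\in\{1,2,3\}$ with $x,y\notin R_j$, and choose $w\in\{\pi^{-1}(x),\pi(y)\}\setminus W$. Since $xy$ is not a loop, $w\notin\{x,y\}$.

By (M3) and (P3), each of $x,y,w$ is currently covered in at most $z+s/10^4$ spare colours. As $3(z+s/10^4)<|K_j|$, some colour in $K_j$ misses all three. Add $xy$ to that matching. This creates no cycle, because a cycle through $xy$ would pass through $w$.

We obtain $k$ acyclic matchings that cover all arcs of $D(B)$ and satisfy (M1) and (M2). Consider one whose colour is in $K_j$. It covers at most $2|Z|$ vertices of $R_j$. This is $o(N)$ by (P2), since $N=\Theta(n)$ when $L\ne\emptyset$.

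A free vertex is not in $L$, so it has at least $s/1600$ neighbours in each of $R_j'$ and $R_j''$. By (M2) and (P3), at most $z=o(s)$ of them are covered. Hence Lemma 6 extends each matching to a Hamilton cycle. This proves Proposition 5. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 2

As $q$ increases, $D(B_q)$ runs through the random digraph process. Take $p=\log n/n$ and $p^+=(\log n+2\log\log n)/n$. Let $B$ be the first $B_q$ with minimum degree 2. By the standard minimum-degree threshold, whp $B_p\subseteq B\subseteq B_{p^+}$.

The expected number of loops of $B_{p^+}$ meeting $T$ is $o(1)$. Every other vertex has degree above $\sqrt{\log n}$ and is on at most one loop. So whp $D(B)=D_{\tau_2}$, and Proposition 5 gives a tight cover.

Now suppose $1\le m<\tau_2$ and $D_m$ has a Hamilton cover. Then $\delta(D_m)=1$. By symmetry, say $u\to v$ is the only arc leaving $u$. Every Hamilton cycle uses it, so it must also be the only arc entering $v$.

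Put $q=(\log n-\log\log n)/n$. Whp $B_q$ has an isolated vertex, so $D_m\supseteq D(B_q)$. Thus some edge of $B_{p^+}$ joins two vertices of $B_q$-degree at most 2. By (2), the expected number of such edges is $n^{-1+o(1)}$. ∎

### Proof of Theorem 1

If $np<\log n$, then whp $\delta(D)\le1$. By Proposition 5 and passing to subsequences, it remains to treat $p\ge p_0$ for a constant $p_0>0$. We adapt the regularisation argument of [3]. Put $q=1-p$, $k=\Delta(D)$ and $b^\pm(v)=k-d^\pm(v)$. Whp, for all $v$,
$$b^\pm(v)=O\big(\sqrt{nq\log n}+\log n\big).\tag{4}$$

**Claim.** *Whp, unless exactly one arc is missing, there is a multiset $R$ of arcs of $D$ with out-degrees $b^+$ and in-degrees $b^-$.*

*Proof.* If $n^2q\le\log^5n$, then whp the missing arcs $x_1y_1,\dots,x_hy_h$ are vertex-disjoint and $k=n-1$. For $h\ne1$, take $R=\{x_iy_{i+1}\}$ with cyclic indices.

Now let $n^2q>\log^5n$, and put $S=\sum_vb^+(v)=\sum_vb^-(v)$. By Hall's theorem with multiplicities, it suffices to show that
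$$b^+(A)+b^-(A')\le S$$
whenever $A,A'$ are nonempty and no arc goes from $A$ to $A'$. Whp every such pair has a member of size $O(\log n)$. By symmetry, say it is $A$. For any $x\in A$,
$$S-b^-(A')\ge\#\{y:\ x\to y,\ d^-(y)\not\equiv k\pmod2\}.$$

For a fixed $x$ and a fixed parity, the events "$x\to y$ and $d^-(y)$ has this parity" are independent over $y\ne x$. Each has probability $\Omega(\min\{1,nq\})$. So whp, for all $x$ and both parities, $\Omega(\min\{n,n^2q\})$ of them occur. By (4), $b^+(A)=o(\min\{n,n^2q\})$, which proves the claim. ∎

By (4), all degrees in $R$ are at most $n^{0.6}$. Greedy colouring and further splitting partition $R$ into $r=O(n^{0.8})$ sets $P_1,\dots,P_r$, each consisting of at most $n^{0.8}$ vertex-disjoint arcs.

Whp all degrees of $D$ are $pn+o(n)$, and $e(A,A')=p|A||A'|+o(n^2)$ for all $A,A'$. These properties survive deleting $o(n)$ arcs at each vertex. They also survive contracting $o(n)$ disjoint ordered pairs, where a contracted pair keeps the in-neighbours of its first vertex and the out-neighbours of its second. They imply robust $(p_0\tau/2,\tau)$-outexpansion for every fixed $\tau>0$.

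Start with $J_0=D$. For $i=1,\dots,r$, contract the pairs of $P_i$ in $J_{i-1}$ and apply Theorem C. This gives a Hamilton cycle $C_i\supseteq P_i$ of $D$ with $C_i\setminus P_i\subseteq J_{i-1}$. Put $J_i=J_{i-1}\setminus(C_i\setminus P_i)$.

The degrees in $J_r$ are $d^\pm(v)-r+b^\pm(v)=k-r$. By Theorem C, $J_r$ decomposes into $k-r$ Hamilton cycles. Together with $C_1,\dots,C_r$, they cover $D$. ∎

## 5. Packing: proof of Theorem 3

By [6], we may assume $np\le\log^{15}n$. We may also assume $np\ge\log n-\log\log n$, since otherwise whp $\delta(D)=0$.

Write $B=B_0\cup B_1$, where $B_0\sim B(n,p_0)$ and $B_1\sim B(n,p_1)$ are independent, $p_1=\sqrt{\log n}/n$ and $(1-p_0)(1-p_1)=1-p$. In this section put
$$d=np_0,\qquad s=\sqrt{d\log n},\qquad\gamma=1/2000,\qquad g=\gamma s/2.$$

Take $\delta_0$ from Lemma 4 applied to $B_0$. Let $Z$ be the set of vertices of $B_0$-degree at most $\delta_0+\gamma s$. Reveal only those edges of $B_1$ that meet $Z$, and add them to $B_0$ to form $G$. Put $\delta=\delta(G)$.

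By Lemma 4, (1) and (2), whp the following hold:

- $|Z|\le n^{0.11}$, and distinct vertices of $Z$ are at distance greater than 4 in $G$;
- $G\setminus B_0$ has maximum degree $o(s)$, and $\Delta(G)=O(d)$;
- $d-2s\le\delta\le\delta_0+o(s)$ and $\delta+g\le d$.

In particular, vertices outside $Z$ have $G$-degree at least $\delta+g$. So the minimum degree of $G$ is attained in $Z$, where the degrees in $G$ and $B$ agree. Hence $\delta=\delta(B)\ge\delta(D(B))$. It suffices to find $\delta$ arc-disjoint Hamilton cycles, and we may assume $\delta\ge1$.

### 5.1 Disjoint perfect matchings

**Lemma 8.** *Whp $G$ has $\delta$ edge-disjoint perfect matchings.*

*Proof.* By König's theorem, it suffices to find a $\delta$-regular spanning subgraph. By max-flow min-cut, one exists unless there are $A\subseteq X$ and $C\subseteq Y$, of sizes $a$ and $c$, with
$$e_G(A,Y\setminus C)<\delta(a-c).\tag{5}$$
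Exchanging the roles of $A$ and $Y\setminus C$ if necessary, assume $a+c\le n$. Take such a pair with $a+c$ minimal. Then $c<a$ and $c\le n/2$.

By minimality, each vertex of $A$ has fewer than $\delta$ neighbours outside $C$, and so has a neighbour in $C$. Likewise each vertex of $C$ has more than $\delta\ge1$ neighbours in $A$. Thus each vertex of $A$ is at distance 2 from another vertex of $A$. The separation of $Z$ gives $|A\cap Z|\le a/2$. Summing degrees over $A$ and using (5), we get
$$e_B(A,C)>ga/2+\delta c\ge\max\{ga/2,\ \gamma dc/8\}.\tag{6}$$
The last step uses $a\ge c$ and $\delta+2s\ge d$.

By (1), the probability that (6) holds for some pair with $c<a\le\gamma n/100$, on either side, is at most
$$\sum_{a\le\gamma n/100}2a\Big(\frac{en}a\Big)^{2a}\Big(\frac{24a}{\gamma n}\Big)^{ga/2}=o(1).$$

By Chernoff's bound and a union bound over $4^n$ pairs, whp all $A,C$ satisfy
$$e_{B_0}(A,Y\setminus C)\ge\frac{da(n-c)}n-3n\sqrt d\ge\delta(a-c)+\frac{ga}2-3n\sqrt d.$$
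Since $g/\sqrt d\to\infty$, this contradicts (5) when $a>\gamma n/100$. ∎

### 5.2 Choosing roots

Fix such matchings $M_1,\dots,M_\delta$, and then reveal $\pi$. They become arc-disjoint permutation digraphs $F_1,\dots,F_\delta$. Put $\lambda=\lceil(\log n)^{0.1}\rceil$. By (F2) and (F3), whp each $F_i$ has at most $4\log n$ cycles, including one of length at least $n/\lambda$. Designate one such cycle as its *main cycle*.

Let $Z'=(Z\cap X)\cup\pi(Z\cap Y)$. Call a cycle *short* if its length is at most $\ell=n^{0.2}$. By (F1), some short cycle meets $Z'$ with probability at most $\delta|Z|\ell/n=o(1)$.

Also, whp short cycles in different $F_i$ are vertex-disjoint. To see this, fix $v\in X$ and $i\ne j$, and let $v'\ne v$ be the $M_i$-partner of $M_j(v)$. The cycle of $F_i$ through $v$ is short and contains $v'$ with probability at most $\ell^2/n^2$. If it is short and misses $v'$, then exposing it does not reveal $\pi(M_j(v))$, so (F4) applies to $M_j$. Hence both cycles through $v$ are short with probability at most $3\ell^2/n^2$. The sum over $v,i,j$ is $o(1)$.

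We can therefore choose a *root arc* in every non-main cycle of every $F_i$, so that all root arcs are vertex-disjoint and avoid $Z'$. Choose them in the short cycles first and then greedily in the others. This is possible because there are only $(\log n)^{O(1)}$ cycles and $|Z'|\le n^{0.11}$.

### 5.3 Merging the cycles

Call an ordered pair of vertices in $[n]\setminus Z'$ *available* if it is not an arc of $G$. Given everything revealed so far, available pairs are arcs of $B_1$ independently with probability $p_1$. We will test each pair at most once.

We maintain one set $U$ of used vertices for all the $F_i$ together. Initially it consists of $Z'$ and the ends of all root arcs. It will always have size at most $n^{0.7}$.

**Scans.** Let $u\in U\setminus Z'$, and let $S$ be a directed path with at least $n/(5\lambda)$ vertices. An *out-scan of $u$ into $S$* tests all available pairs $(u,v)$ such that $v$ has a predecessor on $S$, and neither $v$ nor that predecessor is in $U$. The scan succeeds if it finds at least two arcs. We then select two and add their heads, and the predecessors of those heads, to $U$. In-scans are defined by reversing all directions.

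A scan tests at least $n/(6\lambda)$ pairs. Provided they are untested, it fails with conditional probability at most $\varphi=\exp(-(\log n)^{1/3})$.

**One merge.** Let $C$ be the current main cycle of $F_i$, and let $C'$ be another cycle, with root arc $x\to x'$. Out-scan $x$ into a spanning path of $C$ to obtain an arc $x\to v$. Add this arc, and delete the root arc and the arc of $C$ entering $v$. This gives a path on $V(C)\cup V(C')$ from $x'$ to the predecessor of $v$. Split it into halves $P_1,P_2$, joined by one arc.

Suppose $v_1\dots v_m$ is a path on $V(P_2)$ whose last vertex is in $U$ and has not been out-scanned. Out-scan $v_m$ into the first half of this path, obtaining an arc $v_m\to v_a$. Then out-scan $v_{a-1}$ into the second half. Each of the two selected arcs $v_{a-1}\to v_b$ gives a path
$$v_1\dots v_{a-1}\;v_b\dots v_m\;v_a\dots v_{b-1}.$$
These two paths have the same vertex set and first vertex as before. Their last vertices are distinct and have just entered $U$.

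Starting from $P_2$, iterate this operation in a binary tree of depth $h=\lceil0.6\log_2n\rceil$. Abandon a branch whenever a scan fails. A given leaf is lost with probability at most $2h\varphi$. By Markov's inequality, at least half of the leaves survive with probability at least $1-4h\varphi$. They give at least $n^{0.6}/2$ versions of $P_2$ with the same first vertex and distinct last vertices.

Using in-scans, we similarly obtain at least $n^{0.6}/2$ versions of $P_1$ with the same last vertex and distinct first vertices.

Finally, test all available pairs from these last vertices of $P_2$ to these first vertices of $P_1$. There are at least $n^{1.2}/5$ such pairs, so we find an arc with probability at least $1-e^{-n^{0.2}}$. It closes a cycle on $V(C)\cup V(C')$, which becomes the new main cycle.

**No pair is tested twice.** Each vertex is out-scanned at most once and in-scanned at most once, and only after it has entered $U$. A scan tests only pairs whose other vertex is outside $U$. That other vertex has not been scanned or used in a closing step, so the pair is untested.

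In a closing step, the tails have never been out-scanned and the heads have never been in-scanned. They also entered $U$ during the current merge, so they took part in no earlier closing step. These pairs are therefore untested too.

**Conclusion.** Perform all merges for all the $F_i$. There are at most $4\delta\log n=(\log n)^{O(1)}$ merges, and each adds $O(n^{0.6})$ vertices to $U$. So $|U|\le n^{0.7}$ throughout, and the total failure probability is $(\log n)^{O(1)}\varphi=o(1)$.

Each $F_i$ becomes a Hamilton cycle of $D(B)$. It consists of arcs of $F_i$ and arcs found in the tests made for $F_i$. Tested pairs lie outside $G$ and are never tested again, so these $\delta$ Hamilton cycles are arc-disjoint. ∎
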